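\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}^{n-1}_{\mathbb{C}_p}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}_p}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
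\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title[Local-global compatibility via pluricanonical forms]
{Local-global compatibility for Scholze's functor via pluricanonical forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of K.~Liu's local-global compatibility theorem for Scholze's functor on $\GL_n$. It uses no type theory and no Jacquet--Langlands transfer between the two unitary groups involved. Instead we evaluate pluricanonical forms on a fibre of the period map and apply the Stone--Weierstrass theorem. Under a flatness hypothesis we also compute the functor on the mod $p$ Hecke eigenspace.
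\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be a finite extension of $\Q_p$. Scholze \cite{Sch18} attaches to an admissible $p$-power torsion representation $\pi$ of $\GL_n(L)$ a sheaf $\cF_\pi$ on $\PP$. Its cohomology carries commuting actions of $\Gal_L$ and of the units of the division algebra of invariant $1/n$. For $n=2$ he showed that this local construction takes automorphic forms on a definite quaternion algebra to the cohomology of Shimura curves, and so recovers their Galois representations. Liu \cite{Liu21} extended the result to $n>2$. The aim of this note is to simplify the proof of Liu's theorem.

The setting, made precise in Section~\ref{setup}, is the following. Let $K/F$ be a CM extension, let $\fp=\fq\bar\fq$ be a split place over $p$, and put $L=F_\fp$. Let $\tilde G$ be the unitary similitude group of a division algebra $B$ over $K$ with invariant $1/n$ at $\fq$, of signature $(1,n-1)$ at one real place and definite at the others. Let $G'$ be its definite inner form which is split at $\fp$ and unchanged at the other finite places. Fix a tame level $C^\fp$, write $X_U$ for the Shimura variety of level $U\times\cO_L^\times\times C^\fp$, where $U\subset B_\fq^\times$, and set
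\begin{align*}
\pi&=C^0\bigl(G'(F)\backslash G'(\A_{F,f})/(\cO_L^\times\times C^\fp),\ \Q_p/\Z_p\bigr),\\
\rho^i&=\varinjlim_U H^i(X_{U,\overline K},\Q_p/\Z_p),\qquad \rho=\rho^{n-1}.
\end{align*}
The unramified Hecke algebra $\T$ acts on these groups. The weak form of compatibility is \cite[Theorem 1.1]{Liu21}.

\begin{theorem}\label{weak}
For every $i$ there is a natural $\T[\Gal_L\times B_\fq^\times]$-linear isomorphism $H^i_\et(\PP,\cF_\pi)\cong\rho^i$.
\end{theorem}

Now let $\fm\subset\T$ be the maximal ideal of an absolutely irreducible representation $\bar\sigma:\Gal_K\to\GL_n(\FF_q)$. Following Liu, assume that the cohomology at $\fm$ is concentrated in the middle degree (Condition~\ref{middle}; see Remark~\ref{reading} for how this is understood) and that its Galois representations are strongly irreducible (Assumption~\ref{strong}). The completed Hecke algebra $R=\T(C^\fp)_\fm$ of the tower $(X_U)$ then carries a lift $\sigma:\Gal_K\to\GL_n(R)$ of $\bar\sigma$, constructed in Proposition~\ref{matrix}. The main result is \cite[Theorem 1.2]{Liu21}.

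\begin{theorem}\label{main}
The action of $\T$ on $\pi_\fm$ extends to a continuous faithful action of $R$. There is a canonical $R[\Gal_L\times B_\fq^\times]$-linear isomorphism
\[
H^{n-1}_\et(\PP,\cF_{\pi_\fm})\cong\sigma|_{\Gal_L}\otimes_R\rho[\sigma],
\]
where $\rho[\sigma]=\Hom_{R[\Gal_K]}(\sigma,\rho_\fm)$ is a faithful $R$-module with trivial Galois action. If $\bar\sigma|_{\Gal_L}$ is absolutely irreducible, the $R[\Gal_L]$-module on the left determines $\sigma|_{\Gal_L}$.
\end{theorem}

The main difficulty is that $R$ is defined by means of $\tilde G$ but has to act on automorphic forms for $G'$. Scholze and Liu use types to make every such form congruent to one that is supercuspidal at $\fp$, and then transfer the latter to $\tilde G$ by a global Jacquet--Langlands correspondence. Related results on supercuspidal congruences and density are due to Emerton--Pa\v{s}k\=unas \cite{EP20} and Fintzen--Shin \cite{FS21}. The shortest construction of the congruences that we know is that of Beuzart-Plessis \cite[Appendix D]{FS21}. With any of these one still needs the transfer. We replace both steps by the following statement. Here $S$ is the profinite set with $\pi=C^0(S,\Q_p/\Z_p)$, and $\cK$ is the canonical bundle.

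\begin{proposition}\label{dense}
There are $\T$-equivariant linear maps
\[
\ev:H^0(X_{U,\CC_p},\cK^{k})\longrightarrow C^0(S,\CC_p)\qquad(k\ge0),
\]
compatible with shrinking $U$, whose images together span a dense subspace.
\end{proposition}

The reason is that the span is an algebra, and it separates points because $\cK$ is ample. On the other hand, pluricanonical forms inject into the cohomology of local systems on $X_U$ by Stokes' theorem, so their $\fm$-parts are $R$-modules. It follows that $\pi_\fm$ is an $R$-module too.

The idea of comparing Hecke algebras by evaluating modular forms on a definite double coset space is due to Serre \cite{Ser96}. Howe \cite{How22} lifted it to characteristic zero for $\GL_2/\Q$, using a fibre of the Hodge--Tate period map, and his is the closest earlier argument. He proves density with fake Hasse invariants on the perfectoid modular curve. Our contribution is to apply the idea to Drinfeld-uniformized varieties and to obtain density from ampleness and Kaplansky's theorem \cite{Kap50}. The other two steps are streamlined versions of known arguments. Theorem~\ref{weak} rests on the geometry of \cite[\S6]{Sch18}, arranged as a \v{C}ech computation. Carayol's trace form argument \cite{Car94} gives $\sigma$ and the tensor decomposition at once.

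For torsion classes we obtain an exact formula.

\begin{theorem}\label{torsion}
Suppose in addition that $\pi_\fm^\vee$ is flat over $R$. Then
\[
H^{n-1}_\et(\PP,\cF_{\pi[\fm]})\cong\bar\sigma|_{\Gal_L}\otimes_{\FF_q}\rho[\sigma][\fm],
\]
and this representation of $\Gal_L\times B_\fq^\times$ is non-zero and admissible.
\end{theorem}

Remark~\ref{indec} compares this with \cite[Theorem 1.5]{Liu21} and with \cite{LQ21}.

Section~\ref{setup} fixes the global data and constructs $\sigma$. Section~\ref{unif} treats uniformization, and Section~\ref{functor} proves Theorem~\ref{weak}. Section~\ref{forms} proves Proposition~\ref{dense} and extends the Hecke action. Section~\ref{lgc} deduces Theorems~\ref{main} and~\ref{torsion}. The deep results we quote are Theorems~\ref{classical}, \ref{towers} and~\ref{uniformization}, all of which are also quoted in \cite{Liu21}. No result proved in that paper is used.

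\section{Global setup}\label{setup}

Fix $n>2$ and put $d=n-1$. Let $K$ be the compositum of a totally real field $F$ and an imaginary quadratic field, and suppose that the places of $F$ over $p$ split in $K$. Fix one of them, $\fp=\fq\bar\fq$, and put $L=F_\fp=K_\fq$. Fix an embedding $\alpha:K\to\CC$, and identify $\CC$ with $\CC_p$ in such a way that $\alpha$ becomes $K\subset L\subset\CC_p$.

Let $B$ be a central division algebra of degree $n$ over $K$ such that $D=B_\fq$ has invariant $1/n$. Let $*$ be an involution of the second kind on $B$, of signature $(1,n-1)$ at $\alpha$ and definite at the other infinite places. Let $\tilde G$ be the $F$-group of those $g$ with $gg^*\in\mathbb G_m$. (Liu uses $B^{\mathrm{op}}$; inversion identifies the two groups.) With $G'$ as in the introduction and $G=\GL_n(L)$, we have
\[
\tilde G(F_\fp)=D^\times\times L^\times,\qquad G'(F_\fp)=G\times L^\times,\qquad \tilde G(\A^\fp_{F,f})=G'(\A^\fp_{F,f}).
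\]
The signature determines the Shimura datum up to a central twist. As in \cite[\S3]{Liu21}, the twist has to be adapted to $p$-adic uniformization. We make the explicit choice of \cite[2.2, 2.3]{Var98}: $h(z)=\mathrm{diag}(1,\dots,1,z/\bar z)^{-1}$ at $\alpha$, and $h(z)=1$ at the other real places.

Fix a sufficiently small compact open subgroup $C^\fp\subset\tilde G(\A^\fp_{F,f})$, so that the arithmetic subgroups of $\tilde G(F)$ and $G'(F)$ occurring below are torsion-free modulo the centre. For compact open $U\subset D^\times$, the variety $X_U$ is smooth and projective of dimension $d$ over $K$. Its complex components are compact ball quotients, so its canonical bundle $\cK$ is ample by Kodaira's theorem. The tower $(X_{U'})_{U'\subset U}$ is a pro-\'etale Galois cover of $X_U$. Its group $\Delta_U$ is the quotient of $U$ by a closed subgroup of $U\cap L^\times$. We write $H^i(X_U,-)$ for \'etale cohomology over $\overline K$, which we identify with Betti cohomology.

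Let $\cP$ be the set of places $w\nmid p$ of $K$ which are split over $F$, at which $B$ is split, and below which $C^\fp$ is maximal. It has density one. Put $\T=\Z_p[T_w^{(j)}:w\in\cP,\ 1\le j\le n]$, where $T_w^{(j)}$ is the double coset of $\mathrm{diag}(\varpi_w1_j,1_{n-j})$ with similitude factor $1$. The labels $w,\bar w$ are normalized so that
\[
P_w(X)=X^n+\sum_{j=1}^n(-1)^j(\mathbf Nw)^{j(j-1)/2}\,T_w^{(j)}X^{n-j}
\]
is the Eichler--Shimura polynomial of the geometric Frobenius $\Frob_w$. Let $\bar\sigma:\Gal_K\to\GL_n(\FF_q)$ be continuous, absolutely irreducible and unramified at $\cP$, with $q$ a power of $p$. Let $\fm$ be the kernel of the map $\T\to\FF_q$ taking $P_w$ to the characteristic polynomial of $\bar\sigma(\Frob_w)$. Since $\bar\sigma$ is defined over its field of traces, we may assume $\FF_q=\T/\fm$.

\begin{condition}\label{middle}
The cohomology at $\fm$ is concentrated in degree $d$. That is, for all $U$ we have $H^i(X_U,\Z_p)_\fm=0$ for $i\ne d$, and $H_U:=H^d(X_U,\Z_p)_\fm$ is torsion-free. Some $H_U$ is non-zero.
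\end{condition}

\begin{remark}\label{reading}
Torsion-freeness is not printed in \cite[Condition 2.1]{Liu21}, but that condition is used in this sense. The proof of Proposition 2.8 there begins by embedding $H_U$ in $H_U[1/p]$, and the proof of Lemma 7.9 uses vanishing with $\Q_p/\Z_p$-coefficients in degree $d-1$. Remark~\ref{nofree} records what our argument gives without torsion-freeness.
\end{remark}

Condition~\ref{middle} shows that $H^i(X_U,\Q_p/\Z_p)_\fm=0$ for $i\ne d$. Hence $\rho^i_\fm=0$ for $i\neq d$, and Hochschild--Serre gives
\begin{equation}\label{invariants}
\rho_\fm^U=H^d(X_U,\Q_p/\Z_p)_\fm=H_U\otimes\Q_p/\Z_p .
\end{equation}

Let $\widehat\T$ be the profinite completion of $\T$. It acts on unions and on inverse limits of finite $\T$-modules, such as $\pi$, $\rho^i$ and $H^i(X_U,\Z_p)$. On these three, localization at $\fm$ is multiplication by an idempotent $e\in\widehat\T$. Define $R$ to be the image of $e\widehat\T$ in $\prod_U\End(H_U)$. This is a profinite local ring. By compactness it is the inverse limit of the Hecke algebras of the $H_U$, which is Liu's $\T(C^\fp)_\fm$.

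We quote the following description of the cohomology in characteristic zero.

\begin{theorem}[Matsushima, Kottwitz, Harris--Taylor, Fayad--Nekov\'a\v{r}]\label{classical}
The algebra $\T$ acts semisimply on $H_U\otimes\Qbar$. For each system of eigenvalues $x:\T\to\Qbar$ occurring there, there is a continuous representation $r_x:\Gal_K\to\GL_n(\Qbar)$ such that $r_x(\Frob_w)$ has characteristic polynomial $x(P_w)$ for $w\in\cP$. It is unramified outside a finite set $\Sigma$ which is disjoint from $\cP$ and independent of $U$ and $x$. If $r_x$ is strongly irreducible, meaning irreducible and not induced from a proper open subgroup, then the $x$-eigenspace is a direct sum of copies of $r_x$.
\end{theorem}

See \cite[Theorem 1]{Kot92} and \cite[VI.2.7, VII.1]{HT01} for the statement up to semisimplification, and \cite[Theorem 2.25]{FN19} for semisimplicity. The first two references use the PEL form of the datum, for which $r_x$ appears twisted by a character. Passing to our $h$ removes that twist.

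\begin{assumption}\label{strong}
Every $r_x$ in Theorem~\ref{classical} is strongly irreducible.
\end{assumption}

\begin{proposition}\label{matrix}
The image $A$ of $R[\Gal_K]$ in $\prod_U\End(H_U)$ is isomorphic to $M_n(R)$ as an $R$-algebra. The resulting representation $\sigma:\Gal_K\to\GL_n(R)$ is a continuous lift of $\bar\sigma$, and $\sigma(\Frob_w)$ has characteristic polynomial $P_w$ for $w\in\cP$. The ring $R$ is Noetherian.
\end{proposition}

\begin{proof}
The $H_U$ are torsion-free, so Theorem~\ref{classical} gives embeddings $R\subset\prod_x\Qbar$ and $A\subset\prod_xM_n(\Qbar)$. Here $x$ runs through the systems of eigenvalues at all levels. Being compact, $R$ is closed in the product. As $\tr(\Frob_w)=T_w^{(1)}$, Chebotarev's theorem shows that the componentwise trace is a continuous map $\tr:\Gal_K\to R$ lifting $\tr\bar\sigma$. In particular $\tr(A)\subset R$.

By Burnside's theorem there are $g_1,\dots,g_{n^2}\in\Gal_K$ such that the $\bar\sigma(g_i)$ form a basis of $M_n(\FF_q)$. The matrix $(\tr(g_ig_j))$ is invertible modulo the maximal ideal of $R$, hence invertible over $R$. So the $r_x(g_i)$ form a basis of $M_n(\Qbar)$ for each $x$. The coordinates $c_i$ of an element $a\in A$ in these bases solve
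\[
\sum_i c_i\tr(g_ig_j)=\tr(ag_j)\qquad(1\le j\le n^2),
\]
and therefore lie in $R$. Thus $A=\bigoplus_iRg_i$. The reduced equations compute the coordinates of $\bar\sigma(g)$, so $g\mapsto\bar\sigma(g)$ induces an isomorphism $A\otimes_R\FF_q\cong M_n(\FF_q)$.

A profinite local ring is henselian, so a rank one idempotent of $M_n(\FF_q)$ lifts to an idempotent $\varepsilon\in A$. Then $A\varepsilon$ is free of rank $n$, and $A\to\End_R(A\varepsilon)$ is an isomorphism by Nakayama's lemma. This defines $\sigma$, which is continuous because the $c_i$ are. Its specialization at $x$ is conjugate to $r_x$ by Skolem--Noether, which gives the characteristic polynomials. Their coefficients generate $R$ topologically. Hence $R$ is a quotient of the universal ring for deformations of $\bar\sigma$ unramified outside $\Sigma$, and that ring is Noetherian \cite{Maz89}.
\end{proof}

The characteristic polynomials determine $\sigma$ up to conjugation \cite[Th\'eor\`eme 1]{Car94}.

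\section{$p$-adic uniformization}\label{unif}

All analytic spaces are taken over $\CC_p$ and carry their Weil descent data to $L$. Limits and torsors are formed in the category of diamonds \cite{Sch17}. Let $\Omega\subset\A^d$ be Drinfeld's space and let $(\cM_U)_{U\subset D^\times}$ be the Drinfeld tower. Each $\cM_U$ is \'etale over $\Omega$, equivariantly for $G$.

\begin{theorem}[{\cite[Theorem 7.2.3]{SW13}, \cite[\S3]{Sch18}}]\label{towers}
The limit $\cM_\infty=\varprojlim\cM_U$ is also the limit of the Lubin--Tate tower. It has commuting actions of $G$ and $D^\times$, and the actions of their centres agree up to inversion. The map $\cM_\infty\to\Omega$ is a pro-\'etale $D^\times$-torsor, with $\cM_U=\cM_\infty/U$. The Gross--Hopkins map $\cM_\infty\to\PP$ is a pro-\'etale $G$-torsor, compatible with $D^\times$ and with the descent data.
\end{theorem}

Consider the discrete $G'(F)$-set $Y=(L^\times/\cO_L^\times)\times G'(\A_{F,f}^\fp)/C^\fp$.

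\begin{theorem}[{Rapoport--Zink \cite{RZ96}, Varshavsky \cite[2.8--2.13]{Var98}}]\label{uniformization}
There are isomorphisms
\[
X_{U,\CC_p}^{\mathrm{ad}}\cong G'(F)\backslash(\cM_U\times Y),
\]
compatible with change of level, with the action of $\tilde G(\A_{F,f})$ and with the descent data. The stabilizer in $G'(F)$ of a point of $Y$ has discrete image in $\mathrm{PGL}_n(L)$, and this image acts freely and discontinuously on $\Omega$.
\end{theorem}

For $y\in Y$ let $\Gamma_y\subset G$ be the closure of the image of its stabilizer. (The closure accounts for the global units in the centre.) Put
\[
S=\overline{G'(F)}\backslash(G\times Y)=\coprod_{y\in G'(F)\backslash Y}\Gamma_y\backslash G,
\qquad X_\infty=\varprojlim_U X_{U,\CC_p}^{\mathrm{ad}} .
\]
By finiteness of class numbers $S$ is profinite, and $\pi=C^0(S,\Q_p/\Z_p)$.

\begin{lemma}\label{torsor}
The map $u:\cM_\infty\times S\to X_\infty$, $(z,[g,y])\mapsto[gz,y]$, is a $G$-torsor for the action $a(z,s)=(az,sa^{-1})$.
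\end{lemma}

\begin{proof}
We treat one $y$ at a time. Put $\Gamma=\Gamma_y$ and $Z=\Gamma\cap L^\times$. Then $\Gamma/Z$ is the discrete group of Theorem~\ref{uniformization}. A neighbourhood of $1$ in $Z$ acts trivially on $\cM_U$, so taking the closure has not changed the quotient, and the part of $X_U$ indexed by $y$ is $\Gamma\backslash\cM_U$. Locally on $\Gamma\backslash\Omega$ this space is $Z\backslash\cM_U=\cM_\infty/ZU$. Since $Z$ is closed in $D^\times$, we have $\varprojlim_U\cM_\infty/ZU=\cM_\infty/Z$. Hence $\varprojlim_U\Gamma\backslash\cM_U=\Gamma\backslash\cM_\infty$.

As $G$ acts freely on $\cM_\infty$, the map $\cM_\infty\to\Gamma\backslash\cM_\infty$ is a $\Gamma$-torsor. The substitution $(z,g)\mapsto(gz,g)$ identifies $\cM_\infty\times(\Gamma\backslash G)$ with the induced $G$-torsor $\Gamma\backslash(\cM_\infty\times G)$.
\end{proof}

\section{Scholze's construction and the weak compatibility}\label{functor}

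Let $\tau$ be a smooth $p$-power torsion representation of $G$. Scholze's \'etale sheaf $\cF_\tau$ is the descent, along the $G$-torsor $\cM_\infty\to\PP$, of the constant sheaf $\tau$ with its $G$-action \cite[Proposition 3.1 and \S4]{Sch18}. Its stalks are $\tau$, so $\tau\mapsto\cF_\tau$ is exact and commutes with filtered unions.

We use two general facts \cite[Propositions 14.8 and 14.9]{Sch17}. \'Etale cohomology of locally spatial diamonds satisfies pro-\'etale descent, and it takes cofiltered limits of spatial diamonds to direct limits.

\begin{proof}[Proof of Theorem~\ref{weak}]
Write $S$ as a limit of finite sets. By the second fact, for any locally spatial diamond $T$, the derived direct image of $\Q_p/\Z_p$ along $T\times S\to T$ is the constant sheaf $C^0(S,\Q_p/\Z_p)=\pi$. Apply this to the terms of the \v{C}ech nerves of the two $G$-torsors $u$ and $\cM_\infty\to\PP$. Descent gives
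\begin{align*}
R\Gamma(X_\infty,\Q_p/\Z_p)&=\Tot R\Gamma(\cM_\infty\times G^\bullet\times S,\ \Q_p/\Z_p)\\
&=\Tot R\Gamma(\cM_\infty\times G^\bullet,\ \pi)=R\Gamma(\PP,\cF_\pi).
\end{align*}
The last equality holds because the action of $G$ on $S$ induces right translation on $\pi$, which is the descent datum defining $\cF_\pi$. By the second fact and the comparison of algebraic with adic \'etale cohomology \cite{Hub96}, the left side has cohomology $\rho^i$.

The group $D^\times$ and the Weil group $W_L$ act through the factor $\cM_\infty$, and the Hecke correspondences act through the factor $S$. So every step is equivariant. Finally, $W_L$ is dense in $\Gal_L$, which acts continuously on both sides.
\end{proof}

\section{Digression on pluricanonical forms and density}\label{forms}

We need the non-archimedean Stone--Weierstrass theorem \cite{Kap50}: \emph{if $S$ is profinite, then a $\CC_p$-subalgebra of $C^0(S,\CC_p)$ which contains the constants and separates points is dense for the supremum norm.}

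\begin{proof}[Proof of Proposition~\ref{dense}]
Fix $z\in\cM_\infty(\CC_p)$. The form $dx_1\wedge\dots\wedge dx_d$ on $\Omega$ pulls back to a nowhere vanishing form $\omega$ on each $\cM_U$. For $g\in G$ we have $g^*\omega=j(g,\cdot)\,\omega$, where $j$ is the Jacobian of $g$ on $\Omega$. Given $\eta\in H^0(X_{U,\CC_p},\cK^k)$ and $y\in Y$, let $\eta_y$ be the pullback of $\eta$ along the map $\cM_U\to X_U$, $m\mapsto[m,y]$. Define
\begin{equation}\label{ev}
\ev(\eta)(g,y)=\frac{g^*\eta_y}{\omega^k}(z)=j(g,z)^k\cdot\frac{\eta_y}{\omega^k}(gz).
\end{equation}
This is continuous in $g$, because $G$ acts continuously on $\cM_U$. It is invariant under $\gamma\in G'(F)$, because $\gamma^*\eta_{\gamma y}=\eta_y$. So $\ev(\eta)\in C^0(S,\CC_p)$. A Hecke operator acts on the family $(\eta_y)$ and on functions of $(g,y)$ by the same sum of translates in the variable $y$. Hence $\ev$ is $\T$-equivariant. It is compatible with shrinking $U$ and with products of forms, so its images span a subalgebra containing the constants.

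Let $s\ne s'$ be points of $S$. Since $G$ acts freely on $\cM_\infty$, Lemma~\ref{torsor} gives $u(z,s)\ne u(z,s')$. These two points therefore have distinct images in some $X_U(\CC_p)$. As $\cK$ is ample, a section $\eta$ of some $\cK^k$ vanishes at the first image and not at the second. By \eqref{ev} we have $\ev(\eta)(s)=0\ne\ev(\eta)(s')$. Thus the subalgebra separates points, and it is dense.
\end{proof}

The next lemma is a case of the classical Eichler--Shimura embedding (see \cite{MM63}).

\begin{lemma}\label{ES}
For each $U$ and each $k\ge1$ there is a continuous representation of $\Delta_U$ on a finite free $\cO_E$-module $\Lambda$, with $E/\Q_p$ finite, and a $\T$-equivariant injection
\[
H^0(X_{U,\CC_p},\cK^k)\hookrightarrow H^d(X_U,\Lambda)\otimes_{\cO_E}\CC_p .
\]
\end{lemma}

\begin{proof}
We work over $\CC$. The symmetric domain is the ball of positive lines in a hermitian space $W$ of signature $(1,n-1)$, where $W$ is the standard representation of $\tilde G(F)$ at $\alpha$ or its dual. If $\ell$ is the tautological line bundle, the tangent bundle is $\Hom(\ell,W/\ell)$, so $\cK=\ell^{\otimes n}\otimes(\det W)^{-1}$. Put
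\[
V=\bigl(W^{\otimes n}\otimes(\det W)^{-1}\bigr)^{\otimes(k-1)} .
\]
The centre acts trivially on $V$, and the induced hermitian form is invariant because the similitude factors cancel. So $V$ defines a local system on $X_U(\CC)$ with a flat hermitian form. This form is definite on the line subbundle $\cK^{k-1}\subset V\otimes\cO$.

A section $\eta$ of $\cK^k=\cK\otimes\cK^{k-1}$ is thus a holomorphic $V$-valued $d$-form, and so is closed. If it is exact, Stokes' theorem gives $\int_{X_U(\CC)}\langle\eta\wedge\eta\rangle=0$, and definiteness forces $\eta=0$. We obtain a Hecke-equivariant injection into $H^d(X_U(\CC),V)$.

Under $\CC=\CC_p$, the group $\tilde G(F)$ acts on $V$ through a continuous representation of $D^\times/L^\times$, defined over some finite extension $E/\Q_p$. Over a point with adelic coordinate $g$, substitute $v\mapsto g_\fq^{-1}v$. This identifies our local system with the one attached to the $\Delta_U$-module $V$, compatibly with the Hecke operators away from $\fp$. Take for $\Lambda$ a $U$-stable $\cO_E$-lattice.
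\end{proof}

The cohomology of $\Lambda$ is controlled by the usual device of trivializing $\Lambda/p^r$ on a finite cover.

\begin{lemma}\label{weight}
Suppose that $t\in e\widehat\T$ maps to $0$ in $R$, and that $U$ is pro-$p$. Then $t$ kills $H^d(X_U,\Lambda)$.
\end{lemma}

\begin{proof}
Condition~\ref{middle} gives $eH^{d+1}(X_U,\FF_p)=0$. Every finite $p$-primary $\Delta_U$-module $N$ is a successive extension of copies of $\FF_p$, so $eH^{d+1}(X_U,N)=0$. Hence $N\mapsto eH^d(X_U,N)$ preserves surjections. For a small open normal subgroup $U'\subset U$, the module $\Lambda/p^r$ is a quotient of a finite free $(\Z/p^r)[\Gal(X_{U'}/X_U)]$-module. So $eH^d(X_U,\Lambda/p^r)$ is a quotient of a sum of copies of $eH^d(X_{U'},\Z/p^r)=H_{U'}/p^r$, and $t$ kills it. Now pass to the limit over $r$.
\end{proof}

\begin{corollary}\label{extend}
The action of $e\widehat\T$ on $\pi_\fm$ factors through $R$.
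\end{corollary}

\begin{proof}
Let $t\in e\widehat\T$ map to $0$ in $R$, and choose a net $t_a\in\T$ converging to $t$. Since $C^0(S,\cO_{\CC_p}/p^r)=C^0(S,\Z/p^r)\otimes\cO_{\CC_p}$, the ring $\widehat\T$ acts on $C^0(S,\CC_p)$ by operators of norm at most $1$, and $t_af\to tf$ for every $f$.

Let $U$ be pro-$p$. The operators $t_a$ tend to $0$ on the finite-dimensional space $H^0(X_{U,\CC_p},\cK^k)$. For $k\ge1$ this follows from Lemmas~\ref{ES} and~\ref{weight}, and for $k=0$ from $eH^0(X_U,\Z_p)=0$. Therefore $t\ev(\eta)=\lim\ev(t_a\eta)=0$ for every $\eta$. By Proposition~\ref{dense}, $t$ kills $C^0(S,\CC_p)$. So it kills $C^0(S,\Z_p)$, and also $\pi=C^0(S,\Z_p)\otimes\Q_p/\Z_p$.
\end{proof}

\section{The local-global compatibility}\label{lgc}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{extend}, $R$ acts continuously on $\pi_\fm$, and hence by functoriality on the cohomology of $\cF_{\pi_\fm}$. The representation $\pi$ is the union of the $\pi[I]$, for $I$ an open ideal of $\widehat\T$, and cohomology on $\PP$ commutes with filtered unions. So $\widehat\T$ acts continuously on $H^i_\et(\PP,\cF_\pi)$, and the isomorphism of Theorem~\ref{weak} is $\widehat\T$-linear by density of $\T$. Multiplying it by $e$ gives $R[\Gal_L\times D^\times]$-linear isomorphisms
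\begin{equation}\label{local}
H^i_\et(\PP,\cF_{\pi_\fm})\cong\rho^i_\fm .
\end{equation}
By \eqref{invariants}, $R$ acts faithfully on $\rho_\fm$. By \eqref{local}, it then acts faithfully on $\pi_\fm$.

By \eqref{invariants} and Proposition~\ref{matrix}, the algebra $R[\Gal_K]$ acts on $\rho_\fm$ through the surjection $\sigma:R[\Gal_K]\to M_n(R)$. For every $M_n(R)$-module $N$, the evaluation map $R^n\otimes_R\Hom_{M_n(R)}(R^n,N)\to N$ is an isomorphism. Thus $\rho_\fm=\sigma\otimes_R\rho[\sigma]$ canonically, and $\rho[\sigma]$ is faithful because $\rho_\fm$ is. Together with \eqref{local}, this gives the required isomorphism.

Suppose that $\bar\sigma|_{\Gal_L}$ is absolutely irreducible. Then $R[\Gal_L]\to M_n(R)$ is surjective, by the theorems of Burnside and Nakayama. Since $M_n(R)$ acts faithfully on $H^d_\et(\PP,\cF_{\pi_\fm})$, it is identified with the $R$-algebra of endomorphisms of this module generated by $\Gal_L$. The representation $\sigma|_{\Gal_L}$ is the tautological map from $\Gal_L$ to the units of that algebra. As $R$ is local, every $R$-algebra automorphism of $M_n(R)$ is inner. So the module determines $\sigma|_{\Gal_L}$ up to conjugation.
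\end{proof}

\begin{remark}\label{nofree}
Sections~\ref{unif}--\ref{forms} do not use that $H_U$ is torsion-free. Without this property, Proposition~\ref{matrix} still applies to the torsion-free quotients of the $H_U$, and $\rho_\fm$ is still $\varinjlim H_U\otimes\Q_p/\Z_p$. So $R$ still acts on $\pi_\fm$, and the assertions of Theorem~\ref{main} about $H^{n-1}_\et(\PP,\cF_{\pi_\fm})$ hold over the image of $R$ in $\End(\rho_\fm)$. Torsion-freeness serves only to identify this image with $R$. That identification is also made in \cite[Corollary 6.7]{Liu21}, and we do not prove it in the presence of torsion.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{torsion}]
This is a standard resolution argument. As $R$ is Noetherian, its maximal ideal is $\fm R$, and $\FF_q$ has a resolution $\cdots\to R^{b_2}\to R^{b_1}\to R$ by finite free modules. Apply $\Hom_R(-,\pi_\fm)$ to obtain a complex of smooth $G$-representations
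\[
0\to\pi[\fm]\to\pi_\fm\to\pi_\fm^{b_1}\to\pi_\fm^{b_2}\to\cdots .
\]
It is exact, because its Pontryagin dual is the augmented resolution tensored with the flat module $\pi_\fm^\vee$. It remains exact after applying $\cF$. By \eqref{local}, the sheaf $\cF_{\pi_\fm}$ has cohomology only in degree $d$. The hypercohomology spectral sequence therefore has a single row, and
\[
H^d_\et(\PP,\cF_{\pi[\fm]})=\ker\bigl(\rho_\fm\to\rho_\fm^{b_1}\bigr)=\rho_\fm[\fm]=\bar\sigma|_{\Gal_L}\otimes_{\FF_q}\rho[\sigma][\fm].
\]
This is non-zero because $\rho_\fm$ is a non-zero $\fm$-power torsion module. It is admissible by \eqref{invariants}.
\end{proof}

\begin{remark}\label{indec}
Put $\tau=\bar\sigma|_{\Gal_L}$. By Theorem~\ref{torsion}, the cohomology is a non-zero direct sum of copies of $\tau$. For multiplicity-free $\tau$, a slightly weaker statement was proved by Liu--Qian \cite{LQ21}. Any subrepresentation with irreducible socle embeds in $\tau$, since some coordinate projection is injective on its socle. If $\tau$ is semisimple, this covers all indecomposable subrepresentations. If $\tau$ is irreducible, they are all isomorphic to $\tau$.

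In \cite[Theorem 1.5]{Liu21} the embedding is asserted for all indecomposable subrepresentations and all $\tau$. We do not claim this, as it can fail for $\tau\oplus\tau$. Suppose that $\tau$ has socle $\chi_0$ and $\tau/\chi_0=\chi_1\oplus\chi_2\oplus\chi_3$, for distinct characters $\chi_i$. Let $\tau_i\subset\tau$ be the preimage of $\chi_i$, and let $\ell_1,\ell_2,\ell_3$ be distinct lines in $\FF_q^2$. Then $\sum_i\tau_i\otimes\ell_i\subset\tau\otimes\FF_q^2$ has dimension $5>\dim\tau$. It is indecomposable, because an endomorphism preserves the three lines in its socle and so is scalar on the socle.
\end{remark}

\end{document}
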